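\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\wV}{{\widetilde V}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Tingley's problem for $0<p<\infty$]
{Tingley's Problem for Haagerup Noncommutative $L_p$-Spaces, $0<p<\infty$,
with and without Surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

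\begin{abstract}
We show that, for all $0<p<\infty$, every surjective isometry between the unit
spheres of two Haagerup noncommutative $L_p$-spaces has a real-linear
extension. We also determine when surjectivity can be dropped. If
$\dim\cM>16$, then all isometric embeddings of the sphere of $L_p(\cM)$ into
spheres of noncommutative $L_p$-spaces extend linearly if and only if $p>1$ or
$\cM$ has no abelian direct summand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $S(X)$ and $B(X)$ be the unit sphere and the closed unit ball of a
quasi-normed space $X$. An \emph{isometry} is a distance-preserving map, not
assumed to be onto. The following question goes back to Tingley \cite{Tingley}.

\begin{problem}\label{prob:T}
Is every surjective isometry $V_0:S(X)\to S(Y)$ the restriction of a
real-linear isometry from $X$ onto $Y$?
\end{problem}

For Banach spaces, an affirmative solution appears in the recent preprint
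\cite{OpenAI}. That work relies on convexity and on surjectivity. It does not
cover quasi-Banach spaces or non-surjective maps, and we do not use it.

\subsection{Tingley's problem for noncommutative
\texorpdfstring{$L_p$}{Lp}-spaces}

Mori \cite{Mori} solved Problem~\ref{prob:T} for noncommutative $L_1$-spaces
and asked about $1<p\neq2<\infty$. His question was answered for Schatten
classes in \cite{Polo}, and for all von Neumann algebras by Huang and Zhu
\cite{HZ}. For $0<p<1$, solutions are known for commutative $L_p$-spaces
\cite{Tan} and for Schatten classes \cite{HZS}. Non-surjective maps between
spheres of commutative $L_p$-spaces have also been studied; see, for example,
\cite{Ding}. This leaves the following problem.

\begin{problem}
Let $0<p<\infty$. Does every surjective isometry between the unit spheres of
two Haagerup $L_p$-spaces extend real-linearly? When is surjectivity
unnecessary?
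\end{problem}

\begin{theorem}\label{thm:main}
Let $0<p<\infty$, let $\cM_1,\cM_2$ be von Neumann algebras, and let
$V_0:S(L_p(\cM_1))\to S(L_p(\cM_2))$ be an isometry. Then $V_0$ extends to a
real-linear isometry $L_p(\cM_1)\to L_p(\cM_2)$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V_0$ is surjective;
\item $p>1$ and $\cM_1\not\cong\bC$;
\item $p\le1$, and $\cM_1$ has no abelian direct summand and contains five
mutually orthogonal nonzero projections.
\end{enumerate}
\end{theorem}

Part (a) is new for $0<p<1$; no separability or semifiniteness is assumed.
Part (c) has no commutative counterpart. Indeed, the exclusion of $\bC$ in (b)
and of abelian summands in (c) cannot be removed.

\begin{theorem}\label{thm:sharp}
There exist a von Neumann algebra $\cM_2$ and an isometry
$S(L_p(\cM_1))\to S(L_p(\cM_2))$ without a real-linear extension if either
\begin{enumerate}[label=\textup{(\alph*)}]
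\item $0<p\le1$ and $\cM_1$ has a nonzero abelian direct summand, or
\item $\cM_1=\bC$ and $p>1$ is not an even integer.
\end{enumerate}
\end{theorem}

An algebra without five mutually orthogonal nonzero projections has dimension
at most $16$. Hence the two theorems give the following characterization.

\begin{corollary}
Let $0<p<\infty$ and $16<\dim\cM_1\le\infty$. Every isometry from
$S(L_p(\cM_1))$ into the unit sphere of a Haagerup $L_p$-space extends
real-linearly if and only if $p>1$ or $\cM_1$ has no abelian direct summand.
\end{corollary}

The surjective problem is thus settled for every $p$ and every algebra. Without
surjectivity, we leave two cases undecided: $\cM_1=\bC$ with $p=4,6,8,\dots$,
and the four matrix algebras $\bM_2,\bM_3,\bM_4,\bM_2\oplus\bM_2$ with $p\le1$.

We now outline the proof. For $p>1$ we follow \cite{HZ}, whose argument for
infinite-dimensional $\cM_1$ needs only minor changes to avoid surjectivity.
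The new point there is the algebra $\bM_2$. We treat it by showing that an
isometry must reproduce the anticommutation relations of the Pauli matrices.

For $p\le1$ strict convexity is lost, and even the identity $V_0(-x)=-V_0(x)$
is not available at the outset. Our substitute is that isometries preserve
\emph{rectangles}, that is, parallelograms with orthogonal sides. In infinite
dimensions, this allows us to extend $V_0$ isometrically to the unit ball.
Passing from spheres to balls is a familiar strategy for direct sums of Banach
spaces; see \cite{Lin} and the references there. If $V_0$ is onto, a reflection
argument of Mazur--Ulam type finishes the proof, and a subharmonicity argument
takes care of finite dimensions. If $V_0$ is not onto, we use the
anticommutation relations again to show that every isometry of the ball is
affine when there is no abelian summand (Proposition~\ref{prop:rigid}).

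\section{Preliminaries}

We refer to \cite{Terp,FK} for Haagerup $L_p$-spaces and to
\cite[Chapter~V]{Takesaki} for the comparison of projections. Algebras are
nonzero, and \emph{linear} always means real-linear. For $x\in L_p(\cM)$ we
write $|x|^2=x^*x$ and
\[
  [x]:=\|x\|_p^p=\Tr(|x|^p).
\]
The left and right supports of $x$ are $\ell(x)$ and $r(x)$. We write
$x\perp y$ if $x^*y=xy^*=0$. In this case $|x\pm y|=|x|+|y|$,
$[x\pm y]=[x]+[y]$, and the supports and polar parts add. The set
\[
  x^\perp=(I-\ell(x))L_p(\cM)(I-r(x))
\]
of elements orthogonal to $x$ is a closed subspace. We write $x\lhd y$ if
$\ell(x)\le\ell(y)$ and $r(x)\le r(y)$; then $y^\perp\subseteq x^\perp$.

The following facts are standard. The spaces $L_p(\cM)$ are complete and satisfy
H\"older's inequality. They are strictly convex for $p>1$, and
$[x+y]\le[x]+[y]$ for $p\le1$. If projections $e_n$ increase to $I$, then
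$e_nxe_n\to x$ in $L_p(\cM)$. For semifinite $\cM$, the space $L_p(\cM)$ is
isometric, as a bimodule, to the tracial $L_p$-space. Finally,
$L_p(\bM_2(\cM))=\bM_2(L_p(\cM))$.

\begin{lemma}[{\cite{FK,RX}; see also \cite[Theorem~2.3]{Sherman}}]\label{lem:C}
Let $0<p\ne2<\infty$ and $x,y\in L_p(\cM)$. Then
$[x+y]+[x-y]\le2([x]+[y])$ if $p<2$, and the reverse inequality holds if $p>2$.
Equality holds if and only if $x\perp y$.
\end{lemma}

If $\cM$ is infinite-dimensional, we fix mutually orthogonal nonzero projections
$q_1,q_2,\dots$ and put
\begin{equation}\label{eq:E}
  e_n=I-\sum_{k>n}q_k,\qquad \cE_\infty=\bigcup_n e_nL_p(\cM)e_n .
\end{equation}
This is a dense subspace of $L_p(\cM)$. Each of its finite subsets is orthogonal
to some nonzero element of $\cE_\infty$.

If $\cM=\bigoplus_\alpha\bM_{n_\alpha}$ is finite-dimensional, we identify
$L_p(\cM)$ with the block-diagonal matrices under the Schatten quasi-norm. Each
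element is an orthogonal sum of rank-one elements. The \emph{rank}
$\sum_\alpha n_\alpha$ of $\cM$ is the largest size of an orthogonal family of
nonzero elements. A \emph{$2\times2$ corner} is a subspace $eL_p(\cM)f$, where
$e,f$ are projections of rank two in the same block.

From now on, $V_0:S(L_p(\cM_1))\to S(L_p(\cM_2))$ is an isometry. Its
\emph{radial extension} is given by $\wV(tx)=tV_0(x)$ for $t\ge0$ and
$\|x\|_p=1$. This map is continuous and preserves the quasi-norm, so it suffices
to prove that it is linear.

\section{Proof of the main result}

\subsection{Orthogonal additivity and the case
\texorpdfstring{$p>1$}{p>1}}

\begin{lemma}\label{lem:Cliff}
Let $0<p\neq2<\infty$ and $0\ne m\in L_p(\cM)$. Let $G$ be an odd map from the
Euclidean unit sphere of $\bR^d$ into $L_p(\cM)$ such that
\[
  m+G(\xi)\perp m-G(\xi),\qquad \|G(\xi)-G(\eta)\|_p=\|m\|_p\,|\xi-\eta|
\]
for all $\xi,\eta$. Then $G$ is the restriction of a linear map, and
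\[
  |G(\xi)-G(\eta)|^2=|\xi-\eta|^2|m|^2 .
\]
\end{lemma}

\begin{proof}
Assume that $\|m\|_p=1$, and put $s=r(m)$. The element
$u_\xi=r(m+G(\xi))-r(m-G(\xi))$ is self-adjoint, commutes with $|m|$, and
satisfies $u_\xi^2=s$ and $G(\xi)=mu_\xi$. Fix $\xi,\eta$ and put
\[
  D=\tfrac14(u_\xi-u_\eta)^2,\qquad \theta=\tfrac14|\xi-\eta|^2 .
\]
Then $s-D=\frac14(u_\xi+u_\eta)^2$, so $0\le D\le s$. The functional
$\varphi=\Tr(|m|^p\,\cdot)$ is a faithful state on $s\cM s$. Computing the
distances from $G(\xi)$ to $G(\pm\eta)$ gives
\[
  \varphi(D^{p/2})=\theta^{p/2},\qquad
  \varphi\bigl((s-D)^{p/2}\bigr)=(1-\theta)^{p/2}.
\]
Thus equality holds in Jensen's inequality for $D^{p/2}$ and the function
$t\mapsto(1-t^{2/p})^{p/2}$ on $[0,1]$. This function is strictly concave for
$p<2$ and strictly convex for $p>2$. Hence $D=\theta s$, which gives the stated
identity and
\[
  u_\xi u_\eta+u_\eta u_\xi=2\langle\xi,\eta\rangle s .
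\]
Consequently $(\sum c_iu_{\xi_i})^2=|\sum c_i\xi_i|^2s$ for real $c_i$. So
every linear relation among the $\xi_i$ also holds among the $G(\xi_i)$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\cM_1$ be finite-dimensional. Suppose that $\wV$ is additive on orthogonal
families of rank-one elements, and linear on each $2\times2$ corner and each
one-dimensional block. Then $\wV$ is linear.
\end{lemma}

\begin{proof}
On a block $\bM_n$, the map $\beta(\eta,\xi)=\wV(\eta\xi^T)$ is real-bilinear,
since any two vectors lie in a subspace of complex dimension at most two. It
satisfies $\beta(\lambda\eta,\xi)=\beta(\eta,\lambda\xi)$ for $\lambda\in\bC$,
so it factors through $\bC^n\otimes_{\bC}\bC^n=\bM_n$. We obtain a linear map
which agrees with $\wV$ on rank-one elements, and therefore on their orthogonal
sums.
\end{proof}

We call $V_0$ \emph{orthogonally additive} if it is odd and
\[
  x\perp y\quad\Longrightarrow\quad
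  \wV x\perp\wV y\ \text{ and }\ \wV(x+y)=\wV x+\wV y .
\]
The next two lemmas come from \cite{HZ}. We include the proofs to show that they
do not require surjectivity.

\begin{lemma}\label{lem:add}
If $1<p\neq2<\infty$, then $V_0$ is orthogonally additive.
\end{lemma}

\begin{proof}
Since $\|V_0(x)-V_0(-x)\|_p=2$, strict convexity shows that $V_0$ is odd. Hence
$[V_0x\pm V_0y]=[x\pm y]$, and $V_0$ preserves orthogonality by
Lemma~\ref{lem:C}.

Let $x\perp y$ be unit vectors and let $a,b>0$ satisfy $a^p+b^p=1$. Write
$V_0(ax\pm by)=P\pm Q$; then $\|P\|_p=a$ and $\|Q\|_p=b$. For
$\varepsilon=\pm1$,
\[
  [P+\varepsilon V_0x+Q]=[P+\varepsilon V_0x-Q]=|a+\varepsilon|^p+b^p .
\]
Lemma~\ref{lem:C} gives $\|V_0x-P\|_p\le1-a$ if $p>2$, and
$\|V_0x+P\|_p\ge1+a$ if $p<2$. In both cases strict convexity forces $P=aV_0x$.
By symmetry, $Q=bV_0y$.
\end{proof}

\begin{lemma}\label{lem:perp}
Let $0<p<\infty$. If $V_0$ is orthogonally additive, then $\wV$ is isometric on
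$z^\perp$ for every unit vector $z$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to consider $x,y\in B(z^\perp)$. Choose $s,t\ge0$
such that $x+sz$ and $y+tz$ are unit vectors. Then
\[
  [x-y]+|s-t|^p=[V_0(x+sz)-V_0(y+tz)]=[\wV x-\wV y]+|s-t|^p. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fin}
Let $0<p\neq2<\infty$, and let $\cM_1\not\cong\bC$ be finite-dimensional. If
$V_0$ is orthogonally additive and $\wV$ is linear on $z^\perp$ for every
$z\ne0$, then $\wV$ is linear.
\end{proposition}

\begin{proof}
If $\cM_1\not\cong\bM_2$, every $2\times2$ corner and every one-dimensional
block lies in some $z^\perp$ with $z\ne0$, so Lemma~\ref{lem:glue} applies.

Let $\cM_1=\bM_2$, let $H$ be its Hermitian part, and put
\begin{equation}\label{eq:Pauli}
  \sigma(\xi)=\begin{pmatrix}\xi_1&\xi_2-i\xi_3\\ \xi_2+i\xi_3&-\xi_1\end{pmatrix},
  \qquad \xi\in\bR^3 .
\end{equation}
Then $\|\sigma(\xi)\|_p=2^{1/p}|\xi|$. For $|\xi|=1$, the matrices
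$\frac12(I\pm\sigma(\xi))$ are complementary projections. Fix a unitary $u$, and
put $m=\wV(u)$ and $G(\xi)=\wV(u\sigma(\xi))$. Orthogonal additivity gives
\[
  \wV\bigl(u(sI+t\sigma(\xi))\bigr)=sm+tG(\xi)\qquad(s,t\in\bR,\ |\xi|=1),
\]
and $m+G(\xi)\perp m-G(\xi)$. The elements $u$ and $u\sigma(\xi)$ all have the
same quasi-norm, so the distance hypothesis of Lemma~\ref{lem:Cliff} holds too.
Therefore $\wV$ is linear on $uH$.

Let $T$ be the linear map that agrees with $\wV$ on $H$ and on $iH$. For a
rank-one projection $e$, the map $\wV$ is linear on $\bC e=(I-e)^\perp$, so it
equals $T$ there. By the spectral theorem, $\wV=T$ on unitaries. Each $uH$ is
spanned by unitaries, and these spaces cover $\bM_2$. Thus $\wV=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
For $p=2$, the map $V_0$ preserves real inner products and so extends linearly.
Let $p\ne2$. An isometry of a normed space into a strictly convex space
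preserves midpoints \cite{Baker}. By Lemmas~\ref{lem:add} and~\ref{lem:perp},
$\wV$ is therefore linear on every $z^\perp$ with $z\neq0$. In finite
dimensions, apply Proposition~\ref{prop:fin}. In infinite dimensions, $\wV$ is
linear on the dense subspace \eqref{eq:E}, hence everywhere by continuity.
\end{proof}

\subsection{Rectangles}

In the rest of this section, $0<p\le1$.

\begin{lemma}\label{lem:tri}
Suppose that $[x+y]=[x]+[y]$, and let $x+y=v|x+y|$ be the polar decomposition.
Then $x=v|x|$, $y=v|y|$ and $|x+y|=|x|+|y|$. In particular, $x,y\lhd x+y$.
If $p<1$, then $x\perp y$.
\end{lemma}

\begin{proof}
Let $p=1$. The hypothesis forces $\Tr(v^*x)=\|v^*x\|_1=\|x\|_1$, so $v^*x\ge0$.
From $(v^*x)^2=x^*vv^*x\le|x|^2$ we get $v^*x\le|x|$, and comparing traces gives
$v^*x=|x|$. Then $x^*(I-vv^*)x=0$, so $x=v|x|$. The same holds for $y$.

Let $p<1$. It suffices to prove that $x\perp y$. With polar parts $v_x,v_y$,
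define elements of $L_{2p}(\bM_2(\cM))$ by
\[
  R=\begin{pmatrix}v_x|x|^{1/2}&v_y|y|^{1/2}\\0&0\end{pmatrix},\quad
  C_1=\begin{pmatrix}|x|^{1/2}&0\\0&0\end{pmatrix},\quad
  C_2=\begin{pmatrix}0&0\\|y|^{1/2}&0\end{pmatrix}.
\]
H\"older's inequality for $R(C_1+C_2)$ gives
\[
  [x+y]^2\le\bigl[\,|x^*|+|y^*|\,\bigr]\,\bigl[\,|x|+|y|\,\bigr].
\]
Both factors are at most $[x]+[y]$, so both are equal to it. Hence
\[
  \|C_1\pm C_2\|_{2p}^{2p}=\bigl[\,|x|+|y|\,\bigr]
  =\|C_1\|_{2p}^{2p}+\|C_2\|_{2p}^{2p}.
\]
Since $2p\ne2$, Lemma~\ref{lem:C} gives $C_1C_2^*=0$, that is, $r(x)r(y)=0$.
Taking adjoints gives $\ell(x)\ell(y)=0$.
\end{proof}

\begin{lemma}\label{lem:rect}
Let $\Phi$ be an isometry from a subset of $L_p(\cM_1)$ into $L_p(\cM_2)$.
Suppose that $x-x'\perp z-z'$ and that $\Phi$ is defined at the four points
below. Then
\begin{align*}
  a&:=\Phi(x+z)-\Phi(x'+z)=\Phi(x+z')-\Phi(x'+z'),\\
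  b&:=\Phi(x+z)-\Phi(x+z')=\Phi(x'+z)-\Phi(x'+z'),
\end{align*}
and $a\perp b$. If moreover $\Phi=V_0$ and $x,x',z,z'$ are mutually orthogonal,
then $P=V_0(x+z)$ satisfies
\[
  P=P\,r(a)+P\,r(b),\qquad P\,r(a)\lhd a,\qquad P\,r(b)\lhd b .
\]
\end{lemma}

We refer to this configuration as the \emph{rectangle} $(x,x';z,z')$.

\begin{proof}
Let $P_1,\dots,P_4$ be the images of $x+z,\ x'+z,\ x'+z',\ x+z'$, and put
$u_i=P_i-P_{i+1}$, with indices modulo $4$. Then
$[u_i+u_{i+1}]=[u_i]+[u_{i+1}]$.

We claim that $u_i\perp u_{i+1}$. For $p<1$ this is Lemma~\ref{lem:tri}. For
$p=1$, let $v$ be the polar part of $u_1+u_2=-u_3-u_4$. Lemma~\ref{lem:tri}
gives $u_2=v|u_2|$ and $u_3=-v|u_3|$, so $[u_2-u_3]=[u_2]+[u_3]$. By
Lemma~\ref{lem:C}, $u_2\perp u_3$. The other indices follow by symmetry.

Thus $u_1+u_3=-(u_2+u_4)$ is orthogonal to itself, and so it vanishes. This
proves the first assertion.

Under the additional hypothesis, $[P_i]=1$ and $[P_1-P_3]=[P_2-P_4]=2$. Also
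$P_1-P_3=a+b$ and $P_2-P_4=b-a$. Let $v_a,v_b$ be the polar parts of $a,b$. By
Lemma~\ref{lem:tri},
\[
  P=(v_a+v_b)|P|,\qquad r(P)\le r(a)+r(b),
\]
and
\[
  |P_2|=(v_b-v_a)^*(P-a)=(r(b)-r(a))|P|+|a| .
\]
Hence $(r(b)-r(a))|P|$ is self-adjoint. So $|P|$ commutes with $r(b)-r(a)$, and
therefore with $r(a)$ and $r(b)$. This gives $P\,r(a)=v_a|P|r(a)\lhd a$, and
similarly for $b$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\cE\subseteq L_p(\cM_1)$ be nonempty and closed under real scalar
multiples. Suppose that any four elements of $\cE$, not necessarily distinct,
are orthogonal to a common nonzero element of $\cE$. Then there is a map
$U:\{x\in\cE:[x]\le1\}\to L_p(\cM_2)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[Ux]=[x]$;
\item $Ux\perp Uy$ whenever $x\perp y$ and $[x]+[y]\le1$;
\item $V_0(\sum_{i=1}^kx_i)=\sum_{i=1}^kUx_i$ whenever the $x_i\in\cE$ are
mutually orthogonal and $\sum_i[x_i]=1$.
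\end{enumerate}
\end{proposition}

\begin{proof}
Put $U0=0$, and $Ux=V_0x$ if $[x]=1$. All auxiliary elements below are taken
from $\cE$.

\emph{Step 1: two summands.}
Let $x\perp z$ be nonzero with $[x]+[z]=1$. Choose $x',z'$ so that $x,x',z,z'$
are mutually orthogonal, $[x']=[x]$ and $[z']=[z]$. With $a,b$ as in
Lemma~\ref{lem:rect}, put
\begin{equation}\label{eq:defU}
  X(x,z)=V_0(x+z)\,r(a)=V_0(x+z)(I-r(b)).
\end{equation}
The first expression does not involve $z'$, and the second does not involve
$x'$. Given two choices $(x_1',z_1')$ and $(x_2',z_2')$, take $z_3'$ orthogonal
to $x,z,x_1',x_2'$ and pass through $(x_1',z_3')$ and $(x_2',z_3')$. This shows
that $X(x,z)$ does not depend on the choice.

Since $b(I-r(b))=0$, we have $X(x,z)=X(x,z')$ whenever $z'\perp x,z$ and
$[z']=[z]$. Any two admissible elements $z$ are orthogonal to a third. Hence
$Ux:=X(x,z)$ depends only on $x$. Lemma~\ref{lem:rect} now gives
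$V_0(x+z)=Ux+Uz$ and $Ux\perp Uz$. It also gives
\begin{equation}\label{eq:corner}
  Ux\lhd Ux-Ux'\qquad\text{whenever }x\perp x',\ 0<[x]=[x']<1,
\end{equation}
because $a=Ux-Ux'$.

We have $[Ux]=1-[Uz]=[Ux']$, so $2[x]=[a]\le2[Ux]$. Likewise $[z]\le[Uz]$.
Adding these inequalities shows that both are equalities, which proves (i).

\emph{Step 2: three summands.}
Let $x_1,x_2,x_3$ be nonzero and as in (iii), and put $P=V_0(x_1+x_2+x_3)$.
Take any $x_1'\perp x_1,x_2,x_3$ with $[x_1']=[x_1]$. Then take $z$ orthogonal
to these four elements with $[z]=[x_2]+[x_3]$. The rectangle
$(x_1,x_1';x_2+x_3,z)$ gives
\begin{equation}\label{eq:side}
  P-V_0(x_1'+x_2+x_3)=Ux_1-Ux_1'\ \perp\ P-Ux_1-Uz .
\end{equation}
By \eqref{eq:corner} and $Uz\perp Ux_1$, it follows that $P-Ux_1\perp Ux_1$.
The same statements hold for the indices $2$ and $3$.

Now take $x_2'\perp x_1,x_2,x_3,x_1'$ with $[x_2']=[x_2]$. By \eqref{eq:side},
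the rectangle $(x_1+x_3,x_1'+x_3;x_2,x_2')$ has sides $Ux_1-Ux_1'$ and
$Ux_2-Ux_2'$. These are orthogonal, so $Ux_1\perp Ux_2$ by \eqref{eq:corner}.
Together with Step~1, this proves (ii).

The element $\delta=P-\sum_iUx_i$ is now orthogonal to each $Ux_i$. Hence
$1=[P]=[\delta]+1$, and $\delta=0$.

\emph{Step 3: $k\ge4$ nonzero summands.}
Choose real multiples $y_1$ of $x_1$ and $y_3$ of $x_3$ with
$[y_1]=[x_1+x_2]$ and $[y_3]=[x_3+\dots+x_k]$. Lemma~\ref{lem:rect} gives
\[
  V_0\Bigl(\sum_ix_i\Bigr)=V_0(y_1+x_3+\dots+x_k)+V_0(x_1+x_2+y_3)-V_0(y_1+y_3).
\]
Each term on the right has fewer than $k$ summands, so (iii) follows by
induction.
\end{proof}

\begin{proposition}\label{prop:ball}
If $\cM_1$ is infinite-dimensional, then $V_0$ has a unique extension to an
isometry $U:B(L_p(\cM_1))\to B(L_p(\cM_2))$ with $U0=0$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:split} to $\cE=\cE_\infty$. Let $x,y\in\cE$ with
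$[y]\le[x]<1$. Choose mutually orthogonal $z,w_1,\dots,w_k\in\cE$, all
orthogonal to $x$ and $y$, such that
\[
  [z]=1-[x],\qquad [w_i]\le1-[x],\qquad \sum_i[w_i]=[x]-[y].
\]
Put $w=\sum_iw_i$. By (ii), the $Uw_i$ are orthogonal to each other and to $Ux$
and $Uy$. Hence (i) and (iii) give
\begin{equation}\label{eq:iso}
  [x-y]+[w]=[V_0(x+z)-V_0(y+w+z)]=[Ux-Uy]+[w].
\end{equation}
So $U$ is isometric on $\{x\in\cE:[x]<1\}$. We extend it from this set to the
closed ball by continuity.

For a unit vector $x\in\cE$ and $0<t<1$, choose $z_t\in\cE$ orthogonal to $x$
with $[z_t]=1-t^p$. Then
\begin{equation}\label{eq:bdry}
  V_0(x)=\lim_{t\uparrow1}V_0(tx+z_t)=\lim_{t\uparrow1}\bigl(U(tx)+Uz_t\bigr)
  =\lim_{t\uparrow1}U(tx).
\end{equation}
By density, the extension agrees with $V_0$ on the whole sphere.

Let $\Phi$ be another such extension, and let $x,z,z',b$ be as in
\eqref{eq:defU}. The rectangle $(x,0;z,0)$ gives $V_0(x+z)=\Phi x+\Phi z$ with
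$\Phi x\perp\Phi z$, and the same holds for $z'$. Thus $b=\Phi z-\Phi z'$ is
orthogonal to $\Phi x$. Since $[b]=[\Phi z]+[\Phi z']$, Lemma~\ref{lem:tri}
gives $\Phi z\lhd b$. Therefore \eqref{eq:defU} yields $Ux=\Phi x$, and
$U=\Phi$ by density.
\end{proof}

\subsection{Surjective isometries}

The next lemma is a $p$-normed version of Mankiewicz's theorem
\cite{Mankiewicz}. The proof is the reflection argument of \cite{Vaisala}.

\begin{lemma}\label{lem:MU}
Let $X,Y$ be subspaces of Haagerup $L_p$-spaces. Every surjective isometry
$U:B(X)\to B(Y)$ with $U0=0$ is the restriction of a linear map.
\end{lemma}

\begin{proof}
Let $x,y\in B(X)$ satisfy $[x]+[x-y]\le1$. Put
\[
  K=\{z\in X:\|z-x\|_p=\|z-y\|_p=\tfrac12\|x-y\|_p\},
\]
and define $K'\subseteq Y$ in the same way from $Ux,Uy$. Both sets lie in the
unit balls, so $U(K)=K'$. The set $K$ contains $m=\frac12(x+y)$ and is invariant
under $\rho(z)=2m-z$.

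Let $\lambda<\infty$ be the supremum of $\|gm-m\|_p$ over all surjective
isometries $g$ of $K$. For each such $g$,
\[
  \lambda\ge\|g^{-1}\rho gm-m\|_p=\|\rho gm-gm\|_p=2\|gm-m\|_p ,
\]
so $\lambda=0$. Take $g=U^{-1}\rho'U$, where $\rho'$ is the corresponding
reflection of $K'$. Then $\rho'$ fixes $Um$, that is, $Um=\frac12(Ux+Uy)$.

So $U$ is continuous and preserves midpoints locally in the open ball. It is
therefore affine on each diameter, and $U(tx)=tUx$ for $|t|\le1$. Its
homogeneous extension preserves midpoints near $0$, hence everywhere, and so is
linear.
\end{proof}

The algebra $\cM_i$ is finite-dimensional exactly when $S(L_p(\cM_i))$ is
compact. So if $V_0$ is onto, the two algebras are both finite-dimensional or
both infinite-dimensional.

\begin{theorem}\label{thm:fin}
If $0<p<1$, $\cM_1$ is finite-dimensional and $V_0$ is onto, then $\wV$ is
linear.
\end{theorem}

\begin{proof}
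We begin as in \cite{Polo,HZS}. By Lemma~\ref{lem:tri}, unit vectors $x,y$ are
orthogonal exactly when $[x-y]=2$. So $V_0$ preserves orthogonality in both
directions, and the two algebras have the same rank $n$. Call an orthogonal
family of $n$ unit vectors a \emph{frame}. The members of a frame $(e_i)$ have
rank one, and the elements orthogonal to all $e_j$ with $j\neq i$ form the line
$\bC e_i$. Since $V_0$ maps frames to frames, it maps the circle $\bT e_i$
isometrically into $\bT V_0(e_i)$. Thus $V_0(\lambda e_i)$ equals
$\lambda V_0(e_i)$ for all $\lambda\in\bT$, or $\bar\lambda V_0(e_i)$ for all
$\lambda\in\bT$. This settles the case $n=1$, so let $n\ge2$.

\medskip\noindent\textbf{Claim.} If $(e_i)$ is a frame, $s_i>0$ and
$\sum s_i^p=1$, then $V_0(\sum s_ie_i)=\sum s_iV_0(e_i)$.

\medskip\noindent\emph{Proof of the claim.}
Put $F(\lambda)=V_0(\sum\lambda_is_ie_i)$ for $\lambda\in\bT^n$. By
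Lemma~\ref{lem:rect},
\[
  F(\lambda)=F(1,\dots,1)+\sum_iF_i(\lambda_i),
\]
where $F_i(1)=0$ and $F_i(\zeta)\perp F_j(\zeta')$ for $i\ne j$. The elements
$f_i=-F_i(-1)/(2s_i)$ form a frame, so
$F_i(\zeta)=s_i(\phi_i(\zeta)-1)f_i$ for an isometry $\phi_i:\bT\to\bC$ fixing
$\pm1$. Such an isometry is the identity or complex conjugation. Hence, for some
$k\in L_p(\cM_2)$,
\[
  F(\lambda)=k+\sum_i\phi_i(\lambda_i)s_if_i .
\]
With $h=\sum s_if_i$, we obtain $[h+\zeta k]=1=[h]$ for all $\zeta\in\bT$.

We show that $k=0$. There is $c_p>0$ such that every matrix $A$ satisfies
\begin{equation}\label{eq:logdet}
  [A]=c_p\int_0^\infty\log\det(I+tA^*A)\,t^{-1-p/2}\,dt .
\end{equation}
By the Cauchy--Binet formula, $\det(I+tA^*A)$ is the sum of the squared moduli
of all minors of $\sqrt tA$, including the empty minor $1$. For $A=h+\zeta k$,
it therefore equals $|Q(\zeta)|^2$ for a vector $Q$ of polynomials with one
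coordinate equal to $1$. If $k\neq0$, then $Q'$ is nowhere zero and nowhere
parallel to $Q$. Consequently
\[
  \Delta\log|Q|^2=4|Q|^{-4}\bigl(|Q|^2|Q'|^2-|\langle Q',Q\rangle|^2\bigr)>0 .
\]
By \eqref{eq:logdet}, $[h]$ is then strictly smaller than the mean of
$[h+\zeta k]$ over $\bT$, a contradiction. So $k=0$.

Next we show that $f_i\in\bT V_0(e_i)$. Suppose first that $n\ge3$. Given
$j\ne i$, choose $l\neq i,j$ and $y\in\bR e_l$ with $[y]=1-s_i^p$. By
Lemma~\ref{lem:rect},
\[
  2s_if_i=V_0(s_ie_i+y)-V_0(-s_ie_i+y).
\]
Both terms are orthogonal to $V_0(e_j)$. As $j\neq i$ was arbitrary,
$f_i\in\bT V_0(e_i)$.

Suppose now that $n=2$, with $s_1\le s_2$. Regard $\cM_2$ as a subalgebra of
$\bM_2$. After multiplying by unitaries, we may assume that $f_1,f_2$ are the
diagonal matrix units. The matrix $E=V_0(e_1)=-V_0(-e_1)$ has rank one and norm
one, so $|E_{11}|+|E_{22}|\le1$. For every $\mu\in\bT$, the matrix
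$A=\operatorname{diag}(s_1,\mu s_2)+E$ satisfies $[A]=(1+s_1)^p+s_2^p$. Choose
$\mu$ with $\operatorname{Re}(\bar\mu E_{22})=0$. Then
\begin{align*}
  \Tr(A^*A)&=1+s_1^2+s_2^2+2s_1\operatorname{Re}E_{11}\le(1+s_1)^2+s_2^2,\\
  |\det A|&=|\mu s_1s_2+s_1E_{22}+\mu s_2E_{11}|\le(1+s_1)s_2 .
\end{align*}
Since $\det(I+tA^*A)=1+t\Tr(A^*A)+t^2|\det A|^2$, formula \eqref{eq:logdet}
gives $[A]<(1+s_1)^p+s_2^p$ unless $E_{11}=1$. Thus $V_0(e_1)=f_1$, and
$f_2\in\bT V_0(e_2)$ by orthogonality.

In either case, write $f_i=\omega_iV_0(e_i)$. The distance from
$V_0(\sum s_je_j)$ to $V_0(e_i)$ gives $|1-s_i\omega_i|=1-s_i$. So $\omega_i=1$,
and the claim is proved.

\medskip
By continuity, the claim also holds for $s_i\ge0$. Two orthogonal elements have
singular value decompositions in a common frame, so $V_0$ is orthogonally
additive. By Lemma~\ref{lem:perp}, $\wV$ maps $z^\perp$ isometrically onto
$V_0(z)^\perp$ for each unit vector $z$. It is linear there by
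Lemma~\ref{lem:MU}. Proposition~\ref{prop:fin} completes the proof.
\end{proof}

\begin{theorem}\label{thm:inf}
If $0<p\le1$, $\cM_1$ is infinite-dimensional and $V_0$ is onto, then $\wV$ is
linear.
\end{theorem}

\begin{proof}
Let $U$ and $U'$ be the extensions of $V_0$ and $V_0^{-1}$ given by
Proposition~\ref{prop:ball}. Both $U'U$ and $UU'$ fix the origin and every point
of the sphere. By the uniqueness in that proposition, they are the identity.
So $U$ is onto, and Lemma~\ref{lem:MU} applies.
\end{proof}

Theorems~\ref{thm:fin} and~\ref{thm:inf} prove Theorem~\ref{thm:main}(a) for
$p<1$. The case $p=1$ is in \cite{Mori}, the case $1<p\ne2$ is in \cite{HZ}, and
the case $p=2$ is elementary, as noted above.

\subsection{Non-surjective isometries for
\texorpdfstring{$p\le1$}{p at most 1}}

Let $e_{ij}$ denote the matrix units of $\bM_2$.

\begin{lemma}\label{lem:mid}
Let $\Phi$ be an isometry from $\{A\in L_p(\bM_2):\|A\|_\infty\le2\}$ into
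$L_p(\cM_2)$. Then $\Phi(e_{11})+\Phi(-e_{11})=2\Phi(0)$.
\end{lemma}

\begin{proof}
Assume that $\Phi(0)=0$. Restrict the map $\sigma$ of \eqref{eq:Pauli} to
$\bR^2$, and put $\phi=\Phi\circ\sigma$. Consider a circle in $\bR^2$ with
center $c$ and radius $t$, where $|c|\le1$ and $0<t\le1$. Define $o$, $m$ and
$G$ by
\[
  \Phi(\sigma(c)\pm tI)=o\pm m,\qquad G(\xi)=\phi(c+t\xi)-o\quad(|\xi|=1).
\]
The points $\sigma(c)\pm tI$ and $\sigma(c)\pm t\sigma(\xi)$ are the vertices
of a rectangle. By Lemma~\ref{lem:rect}, $G$ is odd and
$m+G(\xi)\perp m-G(\xi)$. Also $\|m\|_p=2^{1/p}t$, so Lemma~\ref{lem:Cliff}
applies. It shows that the operator
\[
  \Gamma(\xi,\eta)=\frac{|\phi(\xi)-\phi(\eta)|^2}{|\xi-\eta|^2}
\]
is the same for all pairs of distinct points $\xi,\eta$ on this circle.

Let $\epsilon_1,\epsilon_2$ be the standard basis of $\bR^2$. Using the unit
circle and the two circles through $0,\pm\epsilon_1,\epsilon_2$, we get
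\[
  \Gamma(0,\epsilon_1)=\Gamma(\epsilon_1,\epsilon_2)
  =\Gamma(\epsilon_1,-\epsilon_1)=\Gamma(-\epsilon_1,\epsilon_2)
  =\Gamma(0,-\epsilon_1).
\]
The operator parallelogram identity now gives
\[
  |\phi(\epsilon_1)+\phi(-\epsilon_1)|^2
  =2\Gamma(0,\epsilon_1)+2\Gamma(0,-\epsilon_1)-4\Gamma(\epsilon_1,-\epsilon_1)=0 .
\]

Put $N_j=\Phi(e_{jj})+\Phi(-e_{jj})$, and note that
$\sigma(\epsilon_1)=e_{11}-e_{22}$. The rectangles
$(\pm e_{11},0;\pm e_{22},0)$ show that $N_1\perp N_2$ and that
$N_1+N_2=\phi(\epsilon_1)+\phi(-\epsilon_1)=0$. Hence $N_1=0$.
\end{proof}

Call $w\in L_p(\cM)$ \emph{small} if $\ell(w)\precsim I-\ell(w)$ and
$r(w)\precsim I-r(w)$.

\begin{lemma}\label{lem:dense}
If $\cM$ has no abelian direct summand, then finite orthogonal sums of small
elements are dense in $L_p(\cM)$.
\end{lemma}

\begin{proof}
We may treat the properly infinite and the finite summands separately. If $\cM$
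is properly infinite, write $I=\sum_nq_n$ with $q_n\sim I$. With $e_n$ as in
\eqref{eq:E}, the elements $e_nxe_n$ are small and converge to $x$.

Let $\cM$ be finite. A projection $g$ satisfies $g\precsim I-g$ exactly when its
center-valued trace is at most $\frac12$. There are projections $f_1,f_2,f_3$
with this property and with sum $I$. Indeed, halve the identity in type
$\mathrm{II}_1$, and use ranks $\lfloor n/2\rfloor$, $\lfloor n/2\rfloor$,
$n-2\lfloor n/2\rfloor$ in type $\mathrm I_n$, $n\ge2$. Every projection $g$
splits as $g_1+g_2+g_3$ with $g_j\precsim f_j$: take $g_1=\ell(gf_1)$ and
$g_2=\ell((g-g_1)f_2)$, and note that the remainder lies under $f_3$.

In the tracial model, $x=v|x|$ is a limit of finite sums $\sum_is_ivg^{(i)}$,
where the $g^{(i)}\le r(x)$ are mutually orthogonal projections of finite trace.
The elements $s_ivg^{(i)}_j$ are small and mutually orthogonal.
\end{proof}

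\begin{proposition}\label{prop:rigid}
Let $0<p\le1$, and suppose that $\cM_1$ has no abelian direct summand. Then
every isometry $U:B(L_p(\cM_1))\to L_p(\cM_2)$ is affine.
\end{proposition}

\begin{proof}
Assume that $U0=0$, and let $w\neq0$ be small. Put $a_1=\ell(w)$ and
$b_1=r(w)$. Choose partial isometries $a_2,b_2$ with initial projections
$a_1,b_1$ and with final projections orthogonal to $a_1,b_1$, respectively.
Define
\[
  J(A)=\sum_{i,j=1}^2A_{ij}\,a_iwb_j^*,\qquad A\in\bM_2 .
\]
Then $J(e_{11})=w$, and the singular value decomposition of $A$ shows that
$[J(A)]=[A][w]$. Lemma~\ref{lem:mid}, applied to
$A\mapsto U(k+J(A))/\|w\|_p$, gives
\begin{equation}\label{eq:mid}
  U(k+w)+U(k-w)=2U(k)\qquad\text{whenever }[k]+4[w]\le1 .
\end{equation}
Multiples of small elements are small. By \eqref{eq:mid} and continuity, $U$ is
therefore affine on every diameter of the ball that has a small direction.

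By Lemma~\ref{lem:rect}, $U$ is additive on orthogonal sums in the ball.
Lemma~\ref{lem:dense} now gives $U(tx)=tUx$ for all $x$ in the ball and
$|t|\le1$. So $U$ extends to a homogeneous isometry of $L_p(\cM_1)$, and by
scaling \eqref{eq:mid} holds for all $k$ and all small $w$.

It follows that $U(k+nw)=Uk+n(U(k+w)-Uk)$ for all $n\ge1$. Hence
\[
  n^p\,[U(k+w)-Uk-Uw]=[U(k+nw)-U(nw)-Uk]\le2[k].
\]
Letting $n\to\infty$ gives $U(k+w)=Uk+Uw$. Small elements span a dense
subspace, so $U$ is additive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
If $\cM_1$ is infinite-dimensional, combine Propositions~\ref{prop:ball}
and~\ref{prop:rigid}.

Otherwise, $\cM_1$ has rank at least five. Let $\cE$ consist of the elements of
rank at most one. Given four nonzero elements of $\cE$, some block
$\bM_{n_\alpha}$ contains fewer than $n_\alpha$ of them. That block contains a
rank-one element orthogonal to all four. So Proposition~\ref{prop:split}
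provides a map $U$.

Let $C$ be a $2\times2$ corner. Choose unit vectors $z_0\perp w_0$ in $\cE$ that
are orthogonal to $C$. For $x\in C$ with $[x]<1$, put
\[
  U_Cx=V_0(x+z)-Uz,\qquad z=(1-[x])^{1/p}z_0 .
\]
By (iii), $U_Cx=Ux_1+Ux_2$ for every orthogonal decomposition $x=x_1+x_2$ in
$\cE$. Suppose that $y\in C$ and $0\le[x]-[y]\le1-[x]$, and put
$w=([x]-[y])^{1/p}w_0$. By (ii), $Uw$ is orthogonal to $U_Cx$ and $U_Cy$, so
\eqref{eq:iso} holds with $U_C$ in place of $U$. Thus $U_C$ is isometric near
each point of the open unit ball of $C$.

Since $C$ is linearly isometric to $L_p(\bM_2)$, Proposition~\ref{prop:rigid},
translated and rescaled, shows that $U_C$ is locally affine. The open ball is
connected and $U_C0=0$, so $U_C$ is the restriction of a linear map. As in
\eqref{eq:bdry}, this map agrees with $V_0$ on $S(C)$, and hence with $\wV$ on
$C$.

There is no abelian summand, so every rank-one element lies in a $2\times2$
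corner. Therefore $U=\wV$ on the domain of $U$. Now (iii) and
Lemma~\ref{lem:glue} show that $\wV$ is linear.
\end{proof}

\section{Nonlinear isometries}

The first construction uses the classical Crofton-type representation of
$|z-w|^p$ as a measure of separating sets.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
For $p=1$, let $\nu$ be the measure $d\theta\,dt$ on the half-planes
$\{z\in\bC:\operatorname{Re}(e^{i\theta}z)>t\}$. For $p<1$, let $\nu$ be the
measure $\rho^{p-3}\,dc\,d\rho$ on the discs with center $c\in\bC$ and radius
$\rho>0$. The sets containing exactly one of the points $0,1$ have finite
positive measure; for discs, this is because
$\int_0^\infty\min(\rho^2,\rho)\rho^{p-3}d\rho<\infty$. By invariance and
scaling, we may normalize $\nu$ so that
\[
  \int|1_D(z)-1_D(w)|\,d\nu(D)=|z-w|^p\qquad(z,w\in\bC).
\]

Write $\cM_1=L_\infty(\mu)\oplus\mathcal N$, where $\mu\ne0$ is a direct sum of
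finite measures and $\mathcal N$ may be absent. For $f\in L_p(\mu)$, put
\[
  (\Psi f)(\omega,D)=|1_D(f(\omega))-1_D(0)| .
\]
By Tonelli's theorem, $\Psi:L_p(\mu)\to L_p(\mu\otimes\nu)$ is an isometry with
$\Psi0=0$. Hence $\Psi\oplus\mathrm{id}$ maps $S(L_p(\cM_1))$ isometrically into
the unit sphere of $L_p(L_\infty(\mu\otimes\nu)\oplus\mathcal N)$. It is not
odd, because $\Psi f\ge0$ for all $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
We perturb the linear embedding $e^{it}\mapsto\sin(\cdot+t)$ in infinitely many
ways, and take a direct sum in which the errors cancel.

Choose $\gamma>0$ so that $d\mu=\gamma|\cos\theta|^pd\theta$ is a probability
measure on $[0,2\pi]$. For odd $k\ge1$, put
\[
  c_k=p\int\frac{\cos k\theta}{\cos\theta}\,d\mu(\theta).
\]
Then $c_1=p$. Integration by parts gives $p(c_k-c_{k+2})=(k+1)(c_k+c_{k+2})$,
that is,
\[
  c_{k+2}=\frac{p-k-1}{p+k+1}\,c_k .
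\]
Since $p$ is not an even integer, no $c_k$ vanishes. Moreover
$|c_{k+2}/c_k|=1-2p/k+O(k^{-2})$, so $|c_k|^{-1}=O(k^p)$.

Define $h_0(\theta)=c_1^{-1}\sin\theta$ and
\[
  h_j(\theta)=\frac{\sin(2j+1)\theta}{2c_{2j+1}}-\frac{\sin(2j-1)\theta}{2c_{2j-1}}
  \qquad(j\ge1).
\]
For $j\ge0$, write $k=2j+1$ and put
\[
  H_j(\theta,t)=\frac{h_j(\theta+t)-h_j(\theta-t)}{2\cos\theta\sin t}.
\]
A term $\sin l\theta$ of $h_j$ contributes
$\frac{\cos l\theta}{\cos\theta}\frac{\sin lt}{\sin t}$ to $H_j$. It follows that
\begin{equation}\label{eq:lin}
  p\int H_j(\theta,t)\,d\mu(\theta)=\cos2jt .
\end{equation}
Also, $H_j(\theta,\cdot)$ is a combination of $\cos2lt$, $0\le l\le j$. The sum
of the absolute values of its coefficients is at most $Ck^{p+2}$, with $C$
independent of $j$ and $\theta$.

Put $N=2p+4$. Let $\cA$ be the real Banach space of functions
$\sum_{l\ge0}a_l\cos2lt$ with finite norm $\sum_l|a_l|(2l+1)^N$. It is isometric
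to $\ell_1$, with unit vector basis $\beta_j=k^{-N}\cos2jt$. The unweighted sum
of absolute coefficients is submultiplicative, so
\begin{equation}\label{eq:pow}
  \bigl\|(k^{-N}H_j(\theta,\cdot))^n\bigr\|_{\cA}
  \le(nk)^N(Ck^{-N/2})^n\le n^NC^n\qquad(n\ge2).
\end{equation}

For $0<\delta<1/C$, put
\[
  g_j^\pm=\sin\pm\,\delta k^{-N}h_j,\qquad
  F_j^\pm(t)=\int\bigl(1\pm\delta k^{-N}H_j(\theta,t)\bigr)^p\,d\mu(\theta).
\]
Then
\begin{equation}\label{eq:dist}
  \gamma\int_0^{2\pi}|g_j^\pm(\theta+t)-g_j^\pm(\theta-t)|^p\,d\theta
  =|2\sin t|^pF_j^\pm(t).
\end{equation}
By the binomial series, \eqref{eq:lin} and \eqref{eq:pow}, we have
$F_j^\pm=1\pm\delta\beta_j+O(\delta^2)$ in $\cA$, uniformly in $j$. Fix $\delta$
so small that the vectors $v_j^\pm=(F_j^\pm-1)/\delta$ satisfy
$\|v_j^\pm\mp\beta_j\|_{\cA}\le\frac12$ for all $j$.

Any $f=\sum a_j\beta_j\in\cA$ is then within $\frac12\|f\|_{\cA}$ of
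$\sum|a_j|v_j^{\operatorname{sgn}a_j}$. Iterating, we can write $f$ as a
combination of the $v_j^\pm$ with nonnegative summable coefficients. Apply this
to $f=-v_1^+$ and normalize. We obtain weights $w_j^\pm\ge0$ with sum $1$ such
that
\[
  w_1^+>0,\qquad \sum_{j,\pm}w_j^\pm F_j^\pm=1 .
\]

The functions $g_j^\pm$ are uniformly bounded, so we may define
\[
  V_0(e^{it})=\bigl((w_j^\pm)^{1/p}g_j^\pm(\cdot+t)\bigr)_{j,\pm}
  \in\ell_p\bigl(L_p([0,2\pi],\gamma\,d\theta)\bigr).
\]
By \eqref{eq:dist} and translation invariance,
$\|V_0(e^{i(s+t)})-V_0(e^{i(s-t)})\|_p=|2\sin t|$. Thus $V_0$ is an isometry of
$\bT=S(L_p(\bC))$. It is odd because only odd frequencies occur, so its values
have norm one. Finally, $w_1^+>0$ and $g_1^+$ has a nonzero $\sin3\theta$ term.
Hence $V_0(e^{it})$ is not of the form $V_0(1)\cos t+V_0(i)\sin t$, and $V_0$
has no linear extension.
\end{proof}

\begin{thebibliography}{99}

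\bibitem{Baker} J. A. Baker, \emph{Isometries in normed spaces},
Amer. Math. Monthly \textbf{78} (1971), 655--658.

\bibitem{Ding} G. Ding, \emph{On linearly isometric extensions for
$1$-Lipschitz mappings between unit spheres of $AL^p$-spaces $(p>2)$},
Acta Math. Sin. (Engl. Ser.) \textbf{26} (2010), 331--336.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of
$\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Polo} F. J. Fern\'andez-Polo, E. Jord\'a and A. M. Peralta,
\emph{Tingley's problem for $p$-Schatten von Neumann classes},
J. Spectr. Theory \textbf{10} (2020), 809--841.

\bibitem{HZS} J. Huang and Y. Zhu, \emph{Tingley's problem for Schatten
$p$-classes, $0<p\ne2<\infty$}, arXiv:2607.11244.

\bibitem{HZ} J. Huang and Y. Zhu, \emph{Tingley's problem for Haagerup
noncommutative $L_p$-spaces, $1<p\ne2<\infty$}, arXiv:2608.30131.

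\bibitem{Lin} M.-R. Lin, \emph{Extension of surjective isometries between unit
spheres of $\ell^p$-direct sums}, arXiv:2610.24533.

\bibitem{Mankiewicz} P. Mankiewicz, \emph{On extension of isometries in normed
linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.
\textbf{20} (1972), 367--371.

\bibitem{Mori} M. Mori, \emph{Tingley's problem through the facial structure of
operator algebras}, J. Math. Anal. Appl. \textbf{466} (2018), 1281--1298.

\bibitem{OpenAI} OpenAI, \emph{A positive solution to Tingley's problem},
preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{RX} Y. Raynaud and Q. Xu, \emph{On subspaces of non-commutative
$L_p$-spaces}, J. Funct. Anal. \textbf{203} (2003), 149--196.

\bibitem{Sherman} D. Sherman, \emph{Noncommutative $L^p$ structure encodes
exactly Jordan structure}, J. Funct. Anal. \textbf{221} (2005), 150--166.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras I},
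Springer, 1979.

\bibitem{Tan} D. Tan, \emph{On extension of isometries on the unit spheres of
$L^p$-spaces for $0<p\le1$}, Nonlinear Anal. \textbf{74} (2011), 6981--6987.

\bibitem{Terp} M. Terp, \emph{$L^p$ spaces associated with von Neumann
algebras}, Notes, Copenhagen University, 1981.

\bibitem{Tingley} D. Tingley, \emph{Isometries of the unit sphere},
Geom. Dedicata \textbf{22} (1987), 371--378.

\bibitem{Vaisala} J. V\"ais\"al\"a, \emph{A proof of the Mazur--Ulam theorem},
Amer. Math. Monthly \textbf{110} (2003), 633--635.

\end{thebibliography}

\end{document}
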